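\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Quadratic NLS systems without mass resonance]{Global well-posedness in $L^2(\R^4)$ for quadratic Schr\"odinger systems without mass resonance}
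\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Hamiltonian systems of Schr\"odinger equations on $\R^4$ with quadratic polynomial nonlinearities and a positive conserved charge. We prove that every initial datum in the critical space $L^2$ whose charge is below that of the ground state generates a global solution. The masses are arbitrary and no symmetry is imposed. For the two-wave system the threshold is sharp, and the result answers the global existence part of a question of Inui, Kishimoto and Nishimura. No Morawetz inequality is used. We show instead that a solution of bounded energy is, up to radiation, exponentially small at large temporal frequencies, and that this rate is fast enough to carry an almost conservation law down to the critical regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
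\begin{equation}\label{sys}
\begin{cases}
i\alpha_k\partial_tu_k+\gamma_k\Delta u_k-\beta_ku_k=-f_k(u_1,\dots,u_l),\qquad k=1,\dots,l,\\
u(0)=u_0\in L^2(\R^4;\C^l),
\end{cases}
\end{equation}
where $u=(u_1,\dots,u_l):\R\times\R^4\to\C^l$, $\alpha_k,\gamma_k>0$, $\beta_k\in\R$, and the $f_k$ are quadratic. Four is the dimension in which the problem is $L^2$-critical.

Such systems describe wave mixing in $\chi^{(2)}$ media (see \cite{CDS}). The basic model is the two-wave system
\begin{equation}\label{two}
\begin{cases}
i\partial_tu+\Delta u=-2\overline uv,\\
i\partial_tv+\kappa\Delta v=-u^2,
\end{cases}
\qquad\kappa>0 .
\end{equation}
It is Galilean invariant only under the \emph{mass-resonance condition} $\kappa=1/2$.

Hayashi, Ozawa and Tanaka \cite{HOT} proved that \eqref{two} is locally well-posed in $L^2(\R^4)$, and that $H^1$ solutions are global if their charge is smaller than that of the ground state. Noguera and Pastor \cite{NP} obtained these results for general mass-resonant systems of the form \eqref{sys}; for the non-resonant setting see \cite{NP2}. The argument rests on the conservation of energy, so it does not reach the natural class of $L^2$ data. For such data the local existence time depends on the profile, and the conservation of charge does not prevent blow-up.

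Inui, Kishimoto and Nishimura \cite{IKN} asked whether $L^2$ solutions of \eqref{two} below the ground state are global and scatter. Adapting the method of Dodson \cite{D1,D2}, they proved this for $\kappa=1/2$, and for radial data if $\kappa\ne1/2$. To our knowledge, even global existence has remained open for non-radial data without mass resonance. In that case the current of the charge is not a multiple of the momentum, and the interaction Morawetz identity loses its sign. There are also traveling waves that are not boosts of standing waves \cite{FHI}. In dimension five, Inui and Nishimura \cite{IN} recently overcame the difficulty by a virial identity transverse to the momentum, but their method does not cover the $L^2$-critical case. The new proof of Dodson's two-dimensional theorem by Wang \cite{Wang} extends to defocusing cubic systems with equal masses, which are Galilean invariant.

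Our purpose is to settle the global existence problem for all masses and all data below the ground state. We make two assumptions on the nonlinearity.

\medskip\noindent\textbf{(H1)} \emph{There is a nonzero real-valued polynomial $F$ in $(z,\overline z)$, homogeneous of degree three, such that $f_k=2\,\partial F/\partial\overline z_k$ for $k=1,\dots,l$.}

\medskip\noindent\textbf{(H2)} \emph{There are $\sigma_1,\dots,\sigma_l>0$ such that $F(e^{i\sigma_1s}z_1,\dots,e^{i\sigma_ls}z_l)=F(z)$ for all $s\in\R$.}

\medskip
No relation between $\sigma_k$, $\alpha_k$ and $\gamma_k$ is required. System \eqref{two} corresponds to $F=\re(z_1^2\overline z_2)$, and the three-wave system to $F=\re(z_1z_2\overline z_3)$. Put
\[
Q(u)=\sum_k\sigma_k\alpha_k\|u_k\|_{L^2}^2,\qquad K(u)=\sum_k\gamma_k\|\nabla u_k\|_{L^2}^2,\qquad P(u)=\int F(u)\,dx .
\]
The charge $Q$ and the energy $K+\sum_k\beta_k\|u_k\|_{L^2}^2-2P$ are conserved. Let $Q_*>0$ be the largest constant such that
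\begin{equation}\label{GN}
2P(u)\le\big(Q(u)/Q_*\big)^{1/2}K(u)\qquad\text{for all }u\in H^1 .
\end{equation}
For \eqref{two} and for the systems of \cite{NP}, $Q_*$ is the charge of the ground state (see \cite{HOT} and \cite[Corollary 4.12]{NP}). Our main result, Theorem \ref{main}, states that under (H1) and (H2)
\[
u_0\in L^2(\R^4),\quad Q(u_0)<Q_*\qquad\Longrightarrow\qquad\text{the solution of \eqref{sys} is global.}
\]
For \eqref{two} the threshold is sharp for every $\kappa$ (Corollary \ref{sharp}). We do not prove scattering, and the polynomial structure in (H1) is essential to the proof.

Since we have no monotonicity formula, the proof must allow for solitary waves and breathers below the threshold. As in the $I$-method \cite{CKSTT1}, we show that a truncated energy is almost conserved, but we truncate the \emph{temporal} frequency, at a level $\Lambda$. The key fact is that a solution of bounded energy is the sum of radiation and a bound part. The Strichartz norm of the radiation is bounded independently of the length of the time interval, and the bound part has size $e^{-c\Lambda}$ at temporal frequency $\Lambda$. The truncated energy is therefore controlled for a time $e^{c\Lambda}$. Undoing the scaling, we only need infinitely many $j$ for which $u_0$ has charge $o(1/j)$ near $|\xi|^2=2^j$. Every $L^2$ function has this property, because $\sum1/j=\infty$.

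Several tools have well-known antecedents. Proposition \ref{decay} is a long-time Strichartz estimate in the spirit of \cite{D1}. The bound part is isolated by the double Duhamel argument \cite{CKSTT2,Tao}, in a form reminiscent of Gordin's decomposition \cite{Gordin}. In dimension four that argument diverges logarithmically, and we remove the divergence with Carleson-type norms like those of \cite{KoT}. The induction on frequency resembles the proofs of analyticity of solitary waves in \cite{BL}. Lemma \ref{smooth} plays the role of the bilinear estimates in \cite{PV,CHN}.

Section \ref{s2} contains notation and smoothing estimates. In Section \ref{s3} we split a Duhamel integral into its bound part and its radiation. Section \ref{s4} establishes the exponential decay, and the main theorem is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notation and local theory}
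Replacing $u_k$ by $\alpha_k^{1/2}u_k$, we assume $\alpha_k=1$ and write \eqref{sys} as
\[
(i\partial_t-H)u=-f(u),\qquad H=\operatorname{diag}(-\gamma_k\Delta+\beta_k).
\]
In Sections \ref{s2}--\ref{s4} we assume $|\beta_k|\le1$, and all constants are uniform in $\beta_k$. Linear estimates are proved for one component, and then we drop the index $k$. We write $f(z)=f(z,z)$, where $f(\cdot,\cdot)$ is symmetric and real-bilinear. By (H1) the form $\re f(z,z')\cdot\overline{z''}$ is symmetric in its three arguments. By (H2), $\re\big(i\sigma f(z)\cdot\overline z\big)=0$, where $\sigma=\operatorname{diag}(\sigma_k)$.

We write $L^pL^q=L^p_t(\R;L^q_x)$, $\|\cdot\|_q=\|\cdot\|_{L^q_x}$, $\|\cdot\|=\|\cdot\|_2$ and $\iint_I=\int_I\int_{\R^4}dx\,dt$. For an interval $I$, $cI$ is its concentric dilate. Let
\[
X=L^2L^4,\qquad X'=L^2L^{4/3},\qquad Z=X\cap L^\infty L^2,\qquad Gg(t)=\int_{-\infty}^te^{-i(t-s)H}g(s)\,ds .
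\]
The endpoint Strichartz estimates \cite{KT} read
\[
\|e^{-itH}\phi\|_Z\ls\|\phi\|,\qquad\|Gg\|_Z\ls\|g\|_{X'+L^1L^2}.
\]
They give, for each $u_0\in L^2$, a unique maximal solution in $C_tL^2\cap L^2_{\rm loc}L^4$ (see \cite{HOT} and \cite[Theorem 3.5]{NP}). It depends continuously on $u_0$, conserves $Q$, and retains any $H^s$ regularity, $s>0$, of the datum. If its forward existence time $T^*$ is finite, then $\|u\|_{L^2([0,T^*);L^4)}=\infty$.

Fix an even $\theta\in C_c^\infty([-2,2])$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. The letters $N,N'$ denote dyadic integers. We set
\[
P_{\le N}=\theta(|D_x|/N),\qquad P_1=P_{\le1},\qquad P_N=P_{\le N}-P_{\le N/2}\ \ (N\ge2),\qquad S_m=\theta(D_t/m).
\]
The \emph{spectrum} of a function is the support of its Fourier transform in time. For large $m$ and $N\le m^{1/8}$, the symbol $\tau+H(\xi)$ is elliptic on the support of $(1-S_m)P_{\le N}$. Hence
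\begin{equation}\label{ell}
\text{$(1-S_m)GP_{\le N}$ has a convolution kernel of size }O\big(N^4\la Nx\ra^{-10}\la mt\ra^{-10}\big).
\end{equation}
In particular, this operator maps $X'$ to $Z$ with norm $O(m^{-3/8})$.

Let $p(\xi/N)$ be the symbol of $P_N^2$, $N\ge2$. By the explicit formula for the propagator, the kernel of $e^{-itH}P_N^2$ is $O(t^{-2})$ and equals
\begin{equation}\label{ker}
(4\pi i\gamma t)^{-2}e^{-i\beta t}e^{i|x|^2/4\gamma t}\Big[p\Big(\frac{x}{2\gamma Nt}\Big)+O\Big(\frac1{N^2|t|}\Big)\Big].
\end{equation}

\subsection{Slow densities}
We first show that a fast wave interacts weakly with a charge distribution that moves with bounded speed.

\begin{definition}
For $\rho\ge0$ on $\R\times\R^4$, let $[\rho]$ be the infimum of
\[
\|\rho\|_{L^\infty(L^1\cap L^2)}+\|j\|_{L^\infty L^1}+\|\nu\|_{L^1L^1}+\|q\|_{H^1_tL^1_x}
\]
over all representations
\begin{equation}\label{cont}
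\partial_t\rho+\dv j=\nu+\partial_tq .
\end{equation}
We call $\rho$ slow if $[\rho]\ls1$, and we always write $W=\rho^{1/2}$. We set
\[
\|v\|_{\cK}=\sup_{[\rho]\le1}\|W^{1/2}v\|_{L^2L^2}.
\]
\end{definition}

Both $[\,\cdot\,]$ and $\|\cdot\|_\cK$ are convex and invariant under time translations, and $\|v\|_\cK\le\|v\|_X$. If $\rho$ is slow and $\varphi$ is bounded, Lipschitz and compactly supported in time, then \eqref{cont} gives
\begin{equation}\label{test}
\Big|\iint\rho\,\partial_t\varphi\Big|\ls\|\nabla\varphi\|_{L^1L^\infty}+\|\varphi\|_{L^\infty L^\infty}+\min\big(\|\varphi\|_{L^2L^\infty},\|\partial_t\varphi\|_{L^2L^\infty}\big).
\end{equation}
For $\chi\in C_c^\infty((\frac12,2))$ and $\ell>0$ put
\[
T_\ell g(t)=\int\chi\Big(\frac{t-s}\ell\Big)e^{-i(t-s)H}P_N^2g(s)\,ds .
\]

\begin{lemma}\label{far}
If $\rho$ is slow, then $\|WT_\ell W\|_{L^2L^2\to L^2L^2}\ls N^{-1/20}\ell^{-1}$ for all $\ell>0$ and $N\ge 2$.
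\end{lemma}

\begin{proof}
The bound $O(\ell^{-1})$ follows from the size of the kernel, so we may take $N$ large. The $L^{4/3}\to L^4$ dispersive estimate and $W\in L^\infty L^4$ give the bound $O(1)$, which suffices if $\ell\le1/N$. Let $\ell\ge1/N$. The error in \eqref{ker} then contributes $O(N^{-1}\ell^{-1})$.

We localize $t$ smoothly to an interval of length $O(\ell)$, and $s$ to a slightly larger one. On the latter let $d\mu=\ell^{-1}\rho\,dx\,dt$, a measure of mass $O(1)$. For $z=(t,x)$ and $z_1=(s_1,y_1)$ put $v_1=(x-y_1)/(2\gamma(t-s_1))$. We must bound on $L^2(\mu)$ an operator with kernel
\[
k(z,z_1)=\chi_1(t/\ell)\,\chi_2\Big(\frac{t-s_1}\ell\Big)\,p\Big(\frac{v_1}N\Big)\,e^{i|x-y_1|^2/4\gamma(t-s_1)},
\]
where $\chi_1,\chi_2$ are bump functions. Estimating $k^*k$ in the Hilbert--Schmidt norm, we see that it suffices to prove
\begin{equation}\label{HS}
\iint\Big|\int k(z,z_1)\overline{k(z,z_2)}\,d\mu(z)\Big|\,d\mu(z_1)\,d\mu(z_2)\ls N^{-1/5}.
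\end{equation}
The phase $\Psi$ of the inner integrand satisfies $\partial_t\Psi=\gamma(|v_2|^2-|v_1|^2)$ and $\nabla\Psi=v_1-v_2$. Let $\eta=N^{-2/5}$, and split the integrand with a smooth cutoff in the variable $\partial_t\Psi/(\eta N^2)$.

Let $ae^{i\Psi}$ be the part where $|\partial_t\Psi|\gtrsim\eta N^2$. The function $\varphi=ae^{i\Psi}/(i\partial_t\Psi)$ satisfies
\[
|\varphi|\ls\frac1{\eta N^2},\qquad|\nabla\varphi|\ls\frac1{\eta N}+\frac1{\eta^2N^3\ell},\qquad\partial_t\varphi=ae^{i\Psi}+O\Big(\frac1{\eta^2N^2\ell}\Big).
\]
By \eqref{test}, $|\int ae^{i\Psi}d\mu|\ls\eta^{-2}N^{-1}=N^{-1/5}$.

For the other part fix $z$ and $z_2$. Then $z_1$ lies in the set $E$ where $\ell/2<t-s_1<2\ell$ and $\big||v_1|-|v_2|\big|\le C\eta N$. Take
\[
\varphi(z_1)=\chi_3\Big(\frac{t-s_1}\ell\Big)\,\zeta\Big(\frac{|v_1|-|v_2|}{\eta N}\Big),
\]
where $0\le\chi_3\in C_c^\infty((0,\infty))$ equals $1$ on $[\frac12,2]$, and $\zeta(r)=\max(-C,\min(r,C))$. Since $\partial_{s_1}|v_1|=|v_1|/(t-s_1)$, we have $\partial_{s_1}\varphi\ge c(\eta\ell)^{-1}\one_E-C'\ell^{-1}$. Also $|\partial_{s_1}\varphi|\ls(\eta\ell)^{-1}$ and $|\nabla\varphi|\ls(\eta N\ell)^{-1}$. Now \eqref{test} gives
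\[
\eta^{-1}\mu(E)\ls1+(\eta N)^{-1}+\min(\ell^{1/2},\eta^{-1}\ell^{-1/2})\ls\eta^{-1/2}.
\]
Thus $\mu(E)\ls N^{-1/5}$, and \eqref{HS} follows.
\end{proof}

From now on $\delta=1/200$ and $\delta_1=\delta/8$.

\begin{lemma}\label{smooth}
If $\rho$ is slow, then
\begin{gather}
\|P_N(e^{-itH}\phi+Gg)\|_\cK\ls N^{-\delta}\big(\|\phi\|+\|g\|_{X'+L^1L^2}\big),\label{sm1}\\
\|GP_N(W^{1/2}g)\|_Z\ls N^{-\delta}\|g\|_{L^2L^2}.\label{sm2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $W_k$ be the restriction of $W$ to the set $\{2^{-k}\le W<2^{1-k}\}$. We first claim that
\begin{equation}\label{level}
\|W_k^{1/2}e^{-itH}P_N\phi\|_{L^2L^2}\ls N^{-1/80}\|\phi\|.
\end{equation}
In the associated $TT^*$ operator, the region $|t-s|\ls\ell_0$ contributes $O(2^{-k}\ell_0)$. As $W_k^{1/2}\le2^{k/2}W$, Lemma \ref{far} bounds the rest by $2^kN^{-1/20}\ell_0^{-1}$. The choice $\ell_0=2^kN^{-1/40}$ proves \eqref{level}.

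Now let $V\ge0$ with $\|V\|_{L^\infty L^2}\ls1$, and define $V_k$ in the same way. As in \cite{KT}, decompose $\{s<t\}$ into Whitney squares, and let $G_j$ be the part of $GP_N$ coming from the squares of side $2^j$. Consider the norm on $L^2L^2$ of
\[
V_{j+b}^{1/2}\,G_j\,W_{j+a}^{1/2},\qquad a,b\in\mathbb Z .
\]
On each square this operator factors through $L^2_x$. We estimate each factor by the Strichartz inequality or by the size of the weight, and obtain the bound $2^{-(a_++b_+)/2}$. Using \eqref{level} for one factor gives the bound $N^{-1/80}$. Since $\|W_k(t)\|_1+\|V_k(t)\|_1\ls2^k$, the $O(t^{-2})$ kernel estimate gives the bound $2^{(a+b)/2}$. Hence the norm is
\[
\ls\min\big(N^{-1/80},2^{-(|a|+|b|)/6}\big).
\]
For fixed $a$ and $b$, the operators with different $j$ act between disjoint sets. Summing over $a$ and $b$, we find that $V^{1/2}GP_NW^{1/2}$ has norm $O(N^{-2\delta})$. The same proof applies with $V$ and $W$ exchanged, or with $P_N^2$ in place of $P_N$.

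Taking $V=W$ and using $TT^*$ gives the homogeneous part of \eqref{sm1}. This implies its $L^1L^2$ part, and also the $L^\infty L^2$ part of \eqref{sm2}. The remaining assertions follow because every $g\in X'$ can be written as $V^{1/2}g'$ with $\|V\|_{L^\infty L^2}\le1$ and $\|g'\|_{L^2L^2}=\|g\|_{X'}$.
\end{proof}

Put $Y(v)=\|v\|_{L^\infty L^2}+\|(i\partial_t-H)v\|_{X'}$.

\begin{corollary}\label{cor}
\textup{(i)} If $\rho$ is slow, $|g|\le W|v|$ and $m\ge1$, then
\[
\|(1-S_m)Gg\|_Z\ls m^{-\delta_1}\|v\|_\cK .
\]
\textup{(ii)} If $|g|\le|P_{N'}v||v'|$, $N\le N'$ and $m>0$, then
\[
\|GP_{\le N}g\|_Z+m^{-1}\|S_mP_{\le N}g\|_{L^\infty L^2}\ls(N/N')^\delta\,Y(v)\|v'\|_X .
\]
\end{corollary}

\begin{proof}
For (i), use \eqref{ell} for the spatial frequencies below $m^{1/8}$ and \eqref{sm2} for the others.

For (ii), duality reduces matters to bounding $\iint|V||P_{N'}v||v'|$, where $V$ is one of
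\[
P_{\le N}\int_t^\infty e^{-i(t-s)H}g'(s)\,ds,\qquad P_{\le N}e^{-itH}\phi,\qquad\check\theta(m(t-t_0))P_{\le N}\phi,
\]
with $\|g'\|_{X'}=\|\phi\|=1$. Rescale so that $N=1$. In each case $|V|^2$ is then slow, by Bernstein's and Strichartz' inequalities. In the first case $|\nu|\ls|V||P_{\le 1}g'|$, and in the third $j=0$ and $\nu=\partial_t|V|^2$. The Cauchy--Schwarz inequality and \eqref{sm1} finish the proof.
\end{proof}

\section{Bound part and radiation}\label{s3}

\subsection{Function spaces}
In this section $\rho$ is a slow density, and $d:\R\times\R^4\to[1,\infty]$ is $1$-Lipschitz in $t$ and in $x$, or identically infinite. One should think of $d$ as the distance to the places where charge is concentrated. For a bounded interval $I$ put $d_I=\min(d,|I|)$.

Given $N$, we call $\ell\in2^{\mathbb Z}$ \emph{active at time $t_0$} if there are points $(t,x)$ and $(s,y)$ with
\[
|t-t_0|,\,|s-t_0|\le4\ell,\qquad d(t,x),\,d(s,y)\le\ell,\qquad\gamma N\ell/2\le|x-y|\le8\gamma N\ell .
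\]
We assume the following two properties, which will be verified in Lemma \ref{dist}.
\begin{itemize}
\item[(D1)] $\iint_Id_I\rho^{3/2}\ls|I|$ for every $I$.
\item[(D2)] For $N\ge N_0$, the number of scales active at any given time is $O(1)$.
\end{itemize}

Let $\omega_I(\lambda)=\min(\lambda,|I|^{1/2}\lambda^{5/4})$, so that $\omega_I(\lambda)=\lambda$ for $\lambda\ge|I|^{-2}$. We measure bound parts and sources, respectively, by
\begin{align*}
\|b\|_\cB&=\inf\Big\{c>0:\iint_I\omega_I(|b|^2/c^2)\le|I|\text{ for all }I\Big\},\\
\|J\|_\cS&=\inf\Big\{c>0:\iint_I\omega_I(|J|/c)\log\big(2+d_I^2|J|/c\big)\le|I|\text{ for all }I\Big\}.
\end{align*}
For $t\ge1$ we have $t\omega_I(\lambda)\le\omega_I(t\lambda)\le t^{5/4}\omega_I(\lambda)$. Hence the integrands are comparable to convex functions, and both quantities are equivalent to norms. A time translation by $s$ changes $\|J\|_\cS$ by at most a factor $O(1+|s|)$. Clearly $\|b\|_\cB\le\|b\|_{L^\infty L^2}$. More generally, $\|b\|_\cB\ls c$ if on each $I$ we can write
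\begin{equation}\label{split}
b=b'+b'',\qquad\|b'\|_{L^2(I;L^2)}\le c|I|^{1/2},\qquad\|b''\|_{L^\infty(I;L^{5/2})}\le c|I|^{-1/5}.
\end{equation}

\begin{lemma}\label{prod}
Let $b,V\ge0$ with $\|b\|_\cB,\|V\|_\cB\ls1$.
\begin{itemize}
\item[(i)] If $V\le\Theta W$, then $\|Vb\|_\cS\ls\log^9(2+\Theta)$.
\item[(ii)] If $A\ge1$, then $\|Wb\,\one_{\{b>AW\}}\|_\cS\ls A^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=\log(2+d_IV)$. At a point where $b=tV$ with $t\ge1$, we have
\begin{equation}\label{pt}
\omega_I(Vb)\log(2+d_I^2Vb)\ls\omega_I(tV^2)\,L\log(2t)\ls t^{-1/2}\big[\omega_I(b^2)+L^9\omega_I(V^2)\big].
\end{equation}
Here we used $\omega_I(tV^2)\le t^{-1}\omega_I(b^2)$ if $L\le t^{1/4}$, and $\omega_I(tV^2)\le t^{5/4}\omega_I(V^2)$ otherwise. Where $b\le V$, the left side is $\ls L^9\omega_I(V^2)$. Distinguishing whether or not $d_IV\le(2+\Theta)^6$, and using (D1), we get
\[
\iint_IL^9\omega_I(V^2)\ls|I|\log^9(2+\Theta)+(2+\Theta)^{-3}\iint_Id_IV^3\ls|I|\log^9(2+\Theta).
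\]
This proves (i). For (ii) take $V=W$. By \eqref{pt} the integral defining the $\cS$ norm is $O(A^{-1/2}|I|)$ for $c=1$, and hence $O(|I|)$ for $c=A^{-1/4}$.
\end{proof}

The main result of this section says that the Duhamel integral of a source in $\cS$ is small in $\cB$, up to a term controlled by the total wave emitted. Let $c_0=1/2000$.

\begin{proposition}\label{rad}
There is $\alpha_0>0$ with the following property. Let $N\ge N_0$ and $N^{-c_0}\le\alpha\le\alpha_0$. Suppose that $J\in L^1L^2$ satisfies
\[
\|J\|_\cS\le1,\qquad|J|\le N^{c_0}\rho+J',\qquad\|J'\|_\cS\le\alpha .
\]
Then $GP_NJ=b+r$, where
\[
\|b\|_\cB\ls\alpha^{c_0},\qquad\|r\|_X\ls\alpha^{c_0}+\alpha^{-1}\Big\|\int_\R e^{isH}P_NJ(s)\,ds\Big\|.
\]
\end{proposition}

We fix such a $J$ for the rest of the section. A function $g$ is \emph{admissible} if $|g|\le|J|$. For such $g$ we put
\[
\Phi_g(t)=\int_{-\infty}^te^{isH}P_Ng(s)\,ds,\qquad\cR g=\Phi_g(\infty),\qquad\{g\}_I^2=\frac1{|I|}\int_I\|\Phi_g\|^2dt+\|\cR g\|^2 .
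\]

\subsection{Double Duhamel estimates}

\begin{lemma}\label{vir}
Let $g,g'$ be admissible and supported in $I\times\R^4$. Let $\zeta(s,t)$ be smooth, with derivatives of order $k$ of size $O(|I|^{-k})$ for each $k\ge0$. Then
\[
\Big|\iint_{s<t}\frac{t-s}{|I|}\,\zeta(s,t)\,\la d\Phi_g(s),d\Phi_{g'}(t)\ra\Big|\ls\alpha+\alpha^{1/2}\big(\{g\}_I+\{g'\}_I\big).
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\{e^{i\lambda t}g\}_I\ls(1+|\lambda||I|)\{g\}_I$. Expanding $\zeta$ in a Fourier series, we may therefore assume $\zeta=1$. Choose $\chi$ so that $t=\sum_{\ell\in2^{\mathbb Z}}\ell\chi(t/\ell)$ for $t>0$. We must estimate $|I|^{-1}\sum_{\ell\le2|I|}\ell\,|\la T_\ell g,g'\ra|$. All sums over $\ell$ below are restricted to $\ell\le2|I|$. Put
\[
|g|_\ell^2=\int\Big\|\int e^{-|t-s|/\ell}d\Phi_g(s)\Big\|^2dt=c\int\frac{\ell^2}{(1+\ell^2\tau^2)^2}\,\|\widehat{\Phi_g'}(\tau)\|^2d\tau .
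\]
By Plancherel's theorem and an integration by parts,
\begin{equation}\label{planch}
\ell\,|\la T_\ell g,g'\ra|\ls|g|_\ell|g'|_\ell,\qquad
\sum_\ell|g|_\ell^2\ls\int\Big\|\int_{-\infty}^te^{-(t-s)/|I|}d\Phi_g(s)\Big\|^2dt\ls|I|\{g\}_I^2 .
\end{equation}

Let $A=2N^{c_0}$, $\Theta=N^\delta$ and $E=\{|J|>A\rho\}$. On $E$ we have $|J|\le2J'$. Call a point \emph{high at scale $\ell$} if it lies in $E$ and $\ell^2|J|>1$, or if it lies outside $E$ and $\ell^2|J|>\Theta$. Split $g=g_\ell^{\rm hi}+g_\ell^{\rm lo}$ accordingly, and likewise $g'$ and $J$.

\smallskip\noindent\emph{Step 1. The low parts.} Since $|g|_\ell\ls\ell\|g\|_{L^2L^2}$,
\[
\sum_\ell|\one_Eg_\ell^{\rm lo}|_\ell^2\ls\iint_I\one_E\min(|J|,|I|^2|J|^2)\ls\iint_I\omega_I(J')\ls\alpha|I| .
\]
Outside $E$ we use \eqref{sm2} and the inequality $|g|^2/W\le A^{1/2}|g|^{3/2}$. This gives
\begin{align*}
\sum_\ell|\one_{E^c}g_\ell^{\rm lo}|_\ell^2&\ls N^{-2\delta}A^{1/2}\sum_\ell\ell\iint_I\one_{E^c}|J_\ell^{\rm lo}|^{3/2}\\
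&\ls N^{-2\delta}(A\Theta)^{1/2}\iint_I\min(|J|,|I||J|^{3/2})\ls\alpha|I| .
\end{align*}
By \eqref{planch} and the Cauchy--Schwarz inequality, all terms containing a low part are acceptable. It remains to prove that
\begin{equation}\label{hihi}
\sum_\ell\ell\,|\la T_\ell g_\ell^{\rm hi},g_\ell'^{\,\rm hi}\ra|\ls\alpha|I| .
\end{equation}
The kernel of $T_\ell$ is $O(\ell^{-2})$. On a time interval of length $O(\ell)$, the space-time $L^1$ norm of $J_\ell^{\rm hi}$ is $O(\ell)$, and that of $\one_EJ_\ell^{\rm hi}$ is $O(\alpha\ell)$.

\smallskip\noindent\emph{Step 2. One factor supported in $\{d>\ell\}$.} By the preceding remarks, these terms contribute to \eqref{hihi} at most a constant times
\[
\iint_I|J|\;\#\{\ell\le2d_I:\text{the point is high at scale }\ell\}.
\]
On $E$ the integrand is $\ls\omega_I(J')\log(2+d_I^2J')$. Outside $E$ it is
\[
\ls d_I\Theta^{-1/2}|J|^{3/2}\le A^{3/2}\Theta^{-1/2}d_I\rho^{3/2}.
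\]
By (D1) the total is $O(\alpha|I|)$.

\smallskip\noindent\emph{Step 3. Both factors supported in $\{d\le\ell\}$.} Now $\ell\ge1$. Divide the range of $t$ into intervals of length $\ell$. Each of them contributes $O(\alpha+A^2N^{-1/20})=O(\alpha)$ to the inner product: we use the $L^1$ bounds if one factor is supported in $E$, and Lemma \ref{far} if neither is. If the interval contains a time at which $\ell$ is not active, the main term of \eqref{ker} vanishes, and the contribution is $O(N^{-2}\ell^{-1})$. So the part of \eqref{hihi} under consideration is
\[
\ls\alpha\int_{5I}\#\{\ell\text{ active at }t_0\}\,dt_0+|I|\sum_{\ell\ge1}N^{-2}\ell^{-1}\ls\alpha|I|
\]
by (D2).
\end{proof}

\begin{lemma}\label{disp}
Let $g,g'$ be admissible and supported in time intervals $I,I'$ of lengths $\ell,\ell'$ at distance $D$. Suppose that $\{g\}_I,\{g'\}_{I'}\ls1$. Then
\begin{equation}\label{L5}
\|e^{-itH}\cR g\|_5\ls\ell^{3/5}\dist(t,I)^{-6/5},\qquad|\la\cR g,\cR g'\ra|\ls(\ell\ell'/D^2)^{3/5}.
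\end{equation}
If moreover $D\gtrsim\ell+\ell'$, then
\begin{equation}\label{cross}
|\la\cR g,\cR g'\ra|\ls\alpha^{1/24}(\ell\ell'/D^2)^{11/20}.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{|g|>\ell^{-2}\}$. From $\|J\|_\cS\le1$ we get
\[
\|g_1\|_{L^1L^1}\ls\ell,\qquad\|g_2\|_{L^1L^{5/4}}\ls\ell^{3/5},\qquad\|g_2\|_{L^1L^2}\ls1 .
\]
The $L^5$ bound for $g_2$ is the dispersive estimate. For $g_1$ it follows by interpolating between $\|\cR g_1\|\ls1$ and the $L^\infty$ bound $\ell\dist(t,I)^{-2}$. Split $g'$ in the same way. The pairings that involve $g_2$ or $g_2'$ are estimated by $L^5$--$L^{5/4}$ duality. The remaining one is $\ls\min(1,\ell\ell'/D^2)$. This proves \eqref{L5}.

Suppose $D\gtrsim\ell+\ell'$. Apply Lemma \ref{vir} on the convex hull $I''$ of $I\cup I'$, with $\zeta=|I''|/(t-s)$ on the supports. It shows that the pairing is $O(\alpha^{1/2})$. Combining this with \eqref{L5} gives \eqref{cross}.
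\end{proof}

\subsection{Proof of Proposition \ref{rad}}
After moving a part of $J$ with $L^1L^2$ norm at most $\alpha^2$ into $r$, we may assume that $J$ is supported in a bounded time interval $[t_0,t_*]$. Let $\Phi=\Phi_J$ and $a=C_*\alpha^{1/48}\le1$, where $C_*$ is a large constant. Define the mean oscillation $\operatorname{osc}(I)$ by
\[
\operatorname{osc}(I)^2=|I|^{-2}\int_I\int_I\|\Phi(t)-\Phi(s)\|^2ds\,dt .
\]

\smallskip\noindent\emph{Step 1. Stopping times.} Given $t_{k-1}<t_*$, let $t_k$ be the largest $t\le t_*$ such that $\operatorname{osc}(I)\le a$ whenever $9I\subset[t_{k-1},t]$. If $t_k<t_*$, continuity provides an interval $I_k$ with $9I_k\subset[t_{k-1},t_k]$ and $\operatorname{osc}(I_k)=a$. As $\Phi$ has bounded variation, the process ends. Let $I_1,\dots,I_n$ be the intervals obtained, and let $z_1,\dots,z_n$ be their centers.

The points $t_k$ and $z_k$ divide $[t_0,t_*]$ into $2n+1$ intervals, which we call \emph{gaps}. On each gap $\Gamma$ take a Whitney partition of unity. We obtain functions $0\le\chi_p\le1$ with $|\chi_p'|\ls1/\ell_p$, supported in boundedly overlapping intervals $\Delta_p\subset\Gamma$ whose lengths $\ell_p$ satisfy
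\[
c\dist(\Delta_p,\partial\Gamma)\le\ell_p\le\tfrac1{10}\dist(\Delta_p,\partial\Gamma).
\]
We write $\Gamma_p$ for the gap containing $\Delta_p$.

Let $I$ be a subinterval of some $\Delta_p$ or of some $6I_k$. It is covered by a chain of $O(1)$ overlapping intervals of comparable length to which the stopping rule applies. Hence $\operatorname{osc}(I)\ls a$. Subtracting the mean of $\Phi$ over $I$ and integrating by parts, we obtain
\begin{equation}\label{good}
\{\chi J\}_I\ls a\qquad\text{if }\operatorname{supp}\chi\subset I\text{ and }|\chi'|\ls1/|I| .
\end{equation}
In particular, Lemma \ref{disp} applies to the waves $\phi_p=\cR(\chi_pJ)$, and $\|\phi_p\|\ls a$.

\smallskip\noindent\emph{Step 2. We claim that}
\begin{equation}\label{count}
n\ls a^{-2}\|\cR J\|^2 .
\end{equation}
Fix $k$. Call $p$ \emph{remote} if $\Delta_p$ does not meet $5I_k$, and let $\tilde\chi$ be the sum of the remaining $\chi_p$. Then $\tilde\chi=1$ a.e.\ on $5I_k$, $\tilde\chi$ is supported in $6I_k$, and \eqref{good} applies to $g=\tilde\chi J$.

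Choose two independent random times with a smooth density which is adapted to $3I_k$, supported there, and $\gtrsim1/|I_k|$ on $I_k$. Let $\Omega$ be the interval between them, and put $\xi_k=\cR\big((\mathbb E\one_\Omega)J\big)$. By \eqref{good}, $\|\xi_k\|\ls a$. For $s<t$ let $\pi(s,t)$ be the integral of the density over $(s,t)$. The probability that exactly one of $s$ and $t$ lies in $\Omega$ is $2\pi(s,t)(1-\pi(s,t))$. Therefore
\[
\re\la\xi_k,\cR g\ra=\mathbb E\|\cR(\one_\Omega J)\|^2+\re\iint_{s<t}2\pi(s,t)\big(1-\pi(s,t)\big)\la d\Phi_g(s),d\Phi_g(t)\ra .
\]
The first term is $\gtrsim\operatorname{osc}(I_k)^2=a^2$, and the second is $O(\alpha^{1/2})$ by Lemma \ref{vir}. Since $\cR J=\cR g+\sum_{p\text{ remote}}\phi_p$, estimate \eqref{cross} gives
\begin{equation}\label{lower}
\re\Big\la\sum_k\xi_k,\cR J\Big\ra\ge cna^2-Cn\alpha^{1/2}-C\alpha^{1/24}\sum_k\sum_{p\text{ remote}}\Big(\frac{|I_k|\ell_p}{D_{kp}^2}\Big)^{11/20},
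\end{equation}
where $D_{kp}=\dist(3I_k,\Delta_p)\gtrsim|I_k|+\ell_p$.

We show that the double sum is $O(n)$. For any point $z$ and any boundedly overlapping family of intervals $I$ of length at least $\lambda$, summation over dyadic lengths gives
\begin{equation}\label{comb}
\sum_I\Big(\frac{\lambda|I|}{(|I|+\dist(z,I))^2}\Big)^{11/20}\ls1 .
\end{equation}
This handles the terms with $\ell_p\ge|I_k|$. If $\ell_p<|I_k|$, attach $p$ to the nearest endpoint $e$ of its gap $\Gamma$. For given $k,\Gamma,e$, these terms add up to at most
\[
C\Big(\frac{|I_k|\min(|I_k|,|\Gamma|)}{(|I_k|+|z_k-e|)^2}\Big)^{11/20}.
\]
For fixed $k$, the sum over the gaps with $|\Gamma|\ge|I_k|$ is $O(1)$, since an interval of length $|I_k|$ contains $O(1)$ of their endpoints. For fixed $\Gamma$, the sum over the $k$ with $|I_k|>|\Gamma|$ is $O(1)$ by \eqref{comb}.

For large $C_*$, the left side of \eqref{lower} is thus $\gtrsim na^2$. On the other hand, \eqref{cross} and \eqref{comb} give $\|\sum_k\xi_k\|^2\ls na^2$. The Cauchy--Schwarz inequality now proves \eqref{count}.

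\smallskip\noindent\emph{Step 3. The radiation.} Let $E_{p,0}=3\Delta_p$. For $i\ge1$, let $E_{p,i}$ be the set of times to the right of $\Delta_p$ whose distance from it lies in $(2^{i-1}\ell_p,2^i\ell_p]$. Then
\[
GP_NJ=\sum_p\sum_{i\ge0}v_{p,i},\qquad v_{p,i}=\one_{E_{p,i}}\,GP_N(\chi_pJ).
\]
For $i\ge1$ we have $v_{p,i}=\one_{E_{p,i}}e^{-itH}\phi_p$, so that
\begin{equation}\label{vpi}
\|v_{p,i}(t)\|\ls a,\qquad\|v_{p,i}(t)\|_5\ls\ell_p^{-3/5}2^{-6i/5}.
\end{equation}
Let $r=\sum_{i\ge1}r_i$, where $r_i$ is the sum of the $v_{p,i}$ with $\ell_p\ge4^{-i}|\Gamma_p|$. It has $O(i(n+1))$ terms.

Fix $i$. Let $r_{i,\ell}$ collect the terms with $\ell_p\sim\ell\in2^{\mathbb Z}$, and let $m_\ell(t)\ls2^i$ be the number of those with $t\in E_{p,i}$. By \eqref{L5},
\[
\|r_{i,\ell}(t)\|^2\ls m_\ell\sum_{j\ge1}\min(a^2,j^{-6/5})\ls a^{1/3}m_\ell .
\]
Interpolation with the $L^5$ bound in \eqref{vpi} gives
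\[
\|r_{i,\ell}(t)\|_4\le\|r_{i,\ell}(t)\|^{1/6}\|r_{i,\ell}(t)\|_5^{5/6}\ls a^{1/36}m_\ell^{11/12}\ell^{-1/2}2^{-i}.
\]
There are $O(i)$ possible dyadic sizes of $m_\ell(t)$, and for each of them the sum over $\ell$ is geometric. Hence
\[
\|r_i(t)\|_4^2\ls i\,a^{1/18}\,2^{-2i+5i/6}\sum_\ell\frac{m_\ell(t)}\ell,\qquad\|r_i\|_X^2\ls i^22^{-i/6}a^{1/18}(n+1).
\]
Together with \eqref{count}, this gives the required bound for $r$.

\smallskip\noindent\emph{Step 4. The bound part.} Let $b$ be the sum of the remaining terms. We verify \eqref{split} with $c=Ca^{2/3}$ on a given interval $I$.

First fix $i\ge1$ and put $\lambda_p=2^i\ell_p$, so that $\lambda_p<2^{-i}|\Gamma_p|$. The set $E_{p,i}$ lies within $O(\lambda_p)$ of an endpoint of $\Gamma_p$. So each time belongs to $O(1)$ of these sets with $\lambda_p$ of a given dyadic size. By \eqref{vpi},
\[
\|v_{p,i}(t)\|_{5/2}\ls a^{2/3}\lambda_p^{-1/5}2^{-i/5}.
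\]
Thus the terms with $\lambda_p\ge2^{-i/2}|I|$ have total $L^\infty L^{5/2}$ norm $O(a^{2/3}2^{-i/10}|I|^{-1/5})$.

For the other terms, note that for any interval $I'$ and any $\eta\ls1$,
\[
\sum\big\{\lambda_p:\ E_{p,i}\cap I'\ne\emptyset,\ \lambda_p\le\eta|I'|\big\}\ls(2^{-i}+\eta)|I'| .
\]
Indeed, all but two of the gaps involved lie in $CI'$, and within each gap the sum is geometric. Taking for $I'$ the longer of two intersecting sets $E_{p,i}$, we deduce that $\|\sum\one_{E_{p,i}}\|_{L^2}^2\ls\sum\lambda_p$ for every subfamily. Taking $I'=I$ and $\eta=2^{-i/2}$, we conclude that the terms with $\lambda_p<2^{-i/2}|I|$ have total $L^2(I;L^2)$ norm $O(a2^{-i/4}|I|^{1/2})$. Both bounds are summable in $i$.

Now let $i=0$. The intervals $3\Delta_p$ overlap boundedly, and $\|v_{p,0}\|_{L^2L^2}\ls a\ell_p^{1/2}$ by \eqref{good}. So the terms with $\ell_p\le|I|$ contribute $O(a|I|^{1/2})$ in $L^2(I;L^2)$. Only $O(1)$ other terms are nonzero on $I$. In each of them, split $\chi_p$ smoothly into a piece supported in $5I$ and pieces at distance $\sim2^j|I|$ from $I$, $j\ge1$. By \eqref{good}, the first piece contributes $O(a|I|^{1/2})$ in $L^2(I;L^2)$. By \eqref{good} and \eqref{L5}, the others contribute $O(a^{2/3}(2^j|I|)^{-1/5})$ in $L^\infty(I;L^{5/2})$. This completes the proof. \qed

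\section{Exponential decay in the temporal frequency}\label{s4}

We now turn to the nonlinear equation. The next result concerns approximate solutions of bounded energy, and it requires no restriction on the size of the charge.

\begin{proposition}\label{decay}
For every $M\ge1$ there are $\varepsilon_*,c,C>0$ with the following property. Let $\Lambda\ge1$, and let $w\in X$ have spectrum in $[-2\Lambda,2\Lambda]$. Assume that
\begin{itemize}
\item[(i)] $\|w\|_{L^\infty H^1}\le M$ and $\|w(t)-w(s)\|\le M|t-s|^{1/3}$ for all $t,s$;
\item[(ii)] $(i\partial_t-H)w=-f(w)-e$ with $\|e\|_{X'}\le M$;
\item[(iii)] $\rho_0=\sigma w\cdot\overline w$ satisfies \eqref{cont} with $\|j\|_{L^\infty L^1}\le M$ and $\|\nu\|_{L^1L^1}+\|q\|_{H^1_tL^1_x}\le\varepsilon_*$;
\item[(iv)] $\|w\|_{L^2(\R\setminus I_*;L^4)}\le M$ for an interval $I_*$ with $|I_*|\ge1$.
\end{itemize}
Then, for all $m\ge1$,
\[
\|(1-S_m)w\|_\cK\le C\big(\Lambda+|I_*|^{1/2}e^{-cm}\big).
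\]
\end{proposition}

In this section constants may depend on $M$. We begin by constructing the function $d$. For a small $\eta>0$ depending only on the system, let
\[
d(t,x)=\inf\Big\{R+|t-t'|+|x-x'|:\ R\ge1,\ \int_{B(x',R)}\rho_0(t')\,dy\ge\eta\Big\}.
\]

\begin{lemma}\label{dist}
Let $\varepsilon_*$ be small. If $\mu$ is a probability measure on $\R$ with $\int|s|\,d\mu\ls1$, then the time convolution $\rho=\mu*\rho_0$ is slow, and \textup{(D1)} and \textup{(D2)} hold.
\end{lemma}

\begin{proof}
By (i), (iii) and the embedding $H^1\subset L^4$, the density $\rho_0$ is slow, and so is $\rho$.

Since $d_I(t,x)\le(1+|s|)d_I(t-s,x)$, it suffices to prove (D1) for $\rho_0$. The region where $d_I\le C$ is handled by $\|w(t)\|_3\ls1$. Cover the rest of $I\times\R^4$ by space-time cubes $\cQ$ whose sides $D_\cQ\ge1$ are comparable to $d_I/100$ on $\cQ$, and whose doubles overlap boundedly. By the definition of $d$, each time slice of $2\cQ$ has $\rho_0$-mass less than $\eta$. Let $\chi$ be a cutoff adapted to $2\cQ$ and equal to $1$ on $\cQ$. The Strichartz estimate for $\chi w$ gives
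\[
\|\chi w\|_Z\le C\eta^{1/2}\|\chi w\|_X+C\|\one_{2\cQ}e\|_{X'}+Cm_\cQ^{1/2},\qquad m_\cQ=\frac1{D_\cQ}\iint_{2\cQ}(|w|^2+|\nabla w|^2)\ls1,
\]
with $C$ independent of $M$. We absorb the first term. As $Z\subset L^3L^3$, this region contributes to $\iint_Id_I|w|^3$ at most
\[
C\sum_\cQ D_\cQ\big(m_\cQ+\|\one_{2\cQ}e\|_{X'}^2\big)\ls|I|+\sum_{\substack{D\ls|I|\\ D\text{ dyadic}}}D\|e\|_{X'}^2\ls|I| .
\]

For (D2), suppose that $d(t,x)\le\ell$ and $|t-t_0|\le4\ell$. Then $B(x,2\ell)$ has $\rho_0$-mass at least $\eta$ at a time within $6\ell$ of $t_0$. Test \eqref{cont} with a spatial cutoff of radius $R\ell$. The error is $O(R^{-1}+\varepsilon_*)$. So, for a large fixed $R$, the ball $B(x,2R\ell)$ has mass at least $\eta/2$ at time $t_0$. If $N\gg R$ and $\ell$ is active at $t_0$, it follows that
\[
\iint_{\gamma N\ell/4\le|x-y|\le9\gamma N\ell}\rho_0(t_0,x)\rho_0(t_0,y)\,dx\,dy\ge\eta^2/4 .
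\]
These regions overlap boundedly as $\ell$ varies, which proves (D2).
\end{proof}

Let $\tau_0$ be a large constant, to be fixed in the next lemma. Until then, implicit constants do not depend on it. For $n\ge1$, let $\Pi_n$ be the multiplier in time with symbol $\theta_n(\tau/\tau_0)$. Here $\theta_n$ is even, equals $1$ on $[-n,n]$, vanishes outside $[-n-1,n+1]$, and has derivatives bounded uniformly in $n$. The kernel of $\Pi_n$ is
\[
O\big(\tau_0\min(n,|\tau_0t|^{-1})\la\tau_0t\ra^{-10}\big),
\]
so its $L^1$ norm is $O(\log 2n)$. In the rest of this section $w_n$ denotes the tail $(1-\Pi_n)w$.

Let $\rho=W^2$ be a normalized multiple of $\rho_0+\tau_0\la\tau_0t\ra^{-10}*\rho_0$. Using (i) and the identity $w_n=(1-\Pi_n)(1-S_{n\tau_0/2})w$, we obtain
\begin{equation}\label{apriori}
|\Pi_nw|+|w_n|\ls nW,\qquad\|w_n\|_{L^\infty L^2}\ls n^{-3/10},\qquad\|w_n\|_{L^\infty L^4}\ls\log2n .
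\end{equation}

\begin{lemma}\label{ind}
There are constants $\tau_0,C_1,C_2$ such that, for $1\le n\le2\Lambda$, we can write $|w_n|=b_n+r_n$ with $b_n,r_n\ge0$ and
\[
\|b_n\|_\cB\le\epsilon_n:=C_1\exp(-n-n^{9/10}),\qquad\|r_n\|_X\le R:=C_2\Lambda .
\]
\end{lemma}

\begin{proof}
For $n\le10$ take $r_n=0$. By \eqref{apriori} this fixes $C_1$, independently of $\tau_0$. Let $n>10$ and assume the result for smaller indices. Implicit constants do not depend on $C_2$. It suffices to prove an inequality $|w_n|\le b+r$ with the stated bounds, since we can then put $b_n=\min(b,|w_n|)$.

\smallskip\noindent\emph{Step 1. The source.} Let $n'=\lfloor n/2\rfloor-1$ and $k_j=\min(j^4,n')$. We have
\[
f(w)=f(\Pi_{n'}w)+2f(\Pi_1w,w_{n'})+2\sum_{j:\,k_j<n'}f(w_{k_j}-w_{k_{j+1}},w_{n'})+f(w_{n'}).
\]
Modulo functions with spectrum in $[-n\tau_0,n\tau_0]$, we may discard the first term, replace $w_{n'}$ by $w_{n-3}$ in the second, and replace it by $w_{n-k_{j+1}-2}$ in the $j$-th term of the sum. Hence $(1-\Pi_n)f(w)=(1-\Pi_n)g$, where
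\[
|g|\ls W|w_{n-3}|+\sum_{(k,k')}|w_k||w_{k'}| .
\]
In this sum $k$ runs through the $k_j$, each occurring $O(1)$ times, and
\[
k\le n'\le k'\le n-3,\qquad n-Ck^{3/4}\le k+k'\le n .
\]
Since $(k+k')^{9/10}-k'^{\,9/10}\le\frac9{10}k^{9/10}$, it follows that
\begin{equation}\label{cushion}
\epsilon_k\epsilon_{k'}\ls\epsilon_n\exp(-k^{9/10}/20),\qquad\epsilon_{k'}\le e^{Ck}\epsilon_n .
\end{equation}
By the induction hypothesis we can write $g=J+g^{\rm r}$, where
\[
|J|\ls Wb_{n-3}+\sum b_kb_{k'},\qquad|g^{\rm r}|\ls Wr_{n-3}+\sum\big(|w_k|r_{k'}+|w_{k'}|r_k\big).
\]
Both parts may be taken bounded by $|g|$, so they lie in $L^1L^2$. Lemma \ref{prod}(i), with $V=b_k/\epsilon_k$ and $\Theta=Ck/\epsilon_k$, gives
\begin{equation}\label{JS}
\|b_kb_{k'}\|_\cS\ls k^9\epsilon_k\epsilon_{k'},\qquad\|J\|_\cS\ls\epsilon_n .
\end{equation}
By (ii) there is $\phi$ with $\|\phi\|\ls1$ such that
\begin{equation}\label{duh}
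w_n=(1-\Pi_n)\big[e^{-itH}\phi+iGe+iGg^{\rm r}+iGJ\big].
\end{equation}
The first two terms contribute $O(\log2n)$ in $X$. Let $N_*$ be the largest dyadic number not exceeding $m^{1/8}$, where $m=n\tau_0/2$. Note that $\log2n\ls\log N_*$.

\smallskip\noindent\emph{Step 2. The term $g^{\rm r}$.} By \eqref{apriori}, \eqref{sm2} and the Strichartz estimate, a source $g'$ with $|g'|\le|w_k|r$ satisfies
\[
\|GP_Ng'\|_Z\ls\min(kN^{-\delta},k^{-3/10})\|r\|_X\le k^{-0.27}N^{-\delta/50}\|r\|_X .
\]
We have $\sum_jk_j^{-0.27}\ls1$. Moreover there are $O(n^{1/4})$ pairs, and all of them have $k'\sim n$. Therefore
\begin{equation}\label{gr}
\|GP_Ng^{\rm r}\|_Z\ls RN^{-\delta/50},\qquad\|g^{\rm r}\|_{X'}\ls R .
\end{equation}
Using \eqref{ell} for the frequencies $N\le N_*$, we find that $g^{\rm r}$ contributes $O(RN_*^{-\delta/100})$ to \eqref{duh} in $X$.

\smallskip\noindent\emph{Step 3. Low spatial frequencies of $J$.} Let $v=(1-S_m)GP_{\le N_*}J/\epsilon_n$. By \eqref{JS}, on each time interval of length $1/m$ the function $J/\epsilon_n$ is $O(m^{-1})$ in $L^1_{t,x}$ plus $O(m^{-2/5})$ in $L^{5/4}_{t,x}$. Hence \eqref{ell} gives
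\[
|v|\ls N_*^4m^{-1}+N_*^{16/5}m^{-3/5}\ls1 .
\]
The kernel in \eqref{ell} has $L^1$ norm $O(1/m)$. So Jensen's inequality gives
\[
\iint_I\omega_I(m|v|^2)\ls\iint_I\omega_I(m|v|)\ls|I| .
\]
Thus this part contributes $O(\epsilon_nm^{-1/2}\log2n)$ to \eqref{duh} in $\cB$.

\smallskip\noindent\emph{Step 4. High spatial frequencies of $J$.} Fix $N>N_*$, and put $A=N^{c_0/2}$ and $k_*=c\log N$ with $c$ small. By \eqref{apriori} and \eqref{cushion}, the term $Wb_{n-3}$ and the terms $b_kb_{k'}$ with $k\le k_*$ add up to at most $A^{1/8}\epsilon_nWb$, where $\|b\|_\cB\ls1$. Now $Wb\le A\rho+Wb\one_{\{b>AW\}}$. We apply Lemma \ref{prod}(ii) to the last function, and \eqref{JS} and \eqref{cushion} to the terms with $k>k_*$. This yields
\[
|J|\ls\epsilon_n(N^{c_0}\rho+J'),\qquad\|J'\|_\cS\le\alpha_N:=\exp\big(-c'(\log N)^{9/10}\big).
\]
The operator $1-\Pi_n$ is dominated by $C\log 2n$ times convolution with a probability measure of bounded first moment. By Lemma \ref{dist}, if $\tau_0$ is large, Proposition \ref{rad} applies to each component of $(1-\Pi_n)J/(C\epsilon_n\log2n)$, with $\alpha=\alpha_N$.

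It remains to bound the total wave emitted. By (i) and (ii), $\int e^{isH}f(w)\,ds$ is bounded in $L^2$. As $f(w)$ has spectrum in $[-4\Lambda,4\Lambda]$, the Fourier transform of this integral is supported in $|\xi|^2\ls\Lambda$. Applying $1-\Pi_n$ to a source multiplies such an integral by the bounded operator $1-\theta_n(H/\tau_0)$. Since $(1-\Pi_n)J=(1-\Pi_n)(f(w)-g^{\rm r})$, estimate \eqref{gr} gives
\[
\Big\|\int e^{isH}P_N(1-\Pi_n)J\,ds\Big\|\ls\one_{\{N^2\ls\Lambda\}}+RN^{-\delta/50}.
\]

We now sum the conclusion of Proposition \ref{rad} over $N>N_*$ and add the contributions of Steps 1--3. The result is $|w_n|\le b+r$, with
\[
\|b\|_\cB\ls\epsilon_n\Big(m^{-1/2}+\sum_{N>N_*}\alpha_N^{c_0}\Big)\log N_*,\qquad\|r\|_X\ls\Lambda+RN_*^{-\delta/100}.
\]
As $N_*\gtrsim\tau_0^{1/8}$, the induction closes if $\tau_0$ and $C_2$ are large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
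We have $\|w\|_X\ls|I_*|^{1/2}$, and $(1-S_m)w=0$ for $m\ge2\Lambda$. So we may assume $2\tau_0\le m\le2\Lambda$. Choose $n$ with $(n+1)\tau_0\le m<(n+2)\tau_0$. Then $(1-S_m)w=(1-S_m)w_n$, and it suffices to estimate $\|w_n\|_\cK$.

By (i), (iv) and the kernel bound for $\Pi_n$, the $X$ norm of $w_n$ outside $I_*$ is $O(n)=O(\Lambda)$. Since $|I_*|\ge1$, we have $b_n^3\le\omega_{I_*}(b_n^2)+\omega_{I_*}(b_n^2)^{1/2}b_n^2$. Hence Lemma \ref{ind} and \eqref{apriori} give $\iint_{I_*}b_n^3\ls|I_*|e^{-n}$. For any density $\rho'$ with $[\rho']\le1$, H\"older's inequality now yields
\[
\iint_{I_*}\rho'^{\,1/2}b_n^2\ls|I_*|e^{-2n/3}.
\]
Together with $\|r_n\|_X\ls\Lambda$, this completes the proof.
\end{proof}

\section{Global solutions versus blow-up}\label{s5}

We can now prove the main result.

\begin{theorem}[Global well-posedness in $L^2$]\label{main}
Let $\alpha_k,\gamma_k>0$ and $\beta_k\in\R$ be arbitrary, and assume \textup{(H1)} and \textup{(H2)}. If $u_0\in L^2(\R^4;\C^l)$ and $Q(u_0)<Q_*$, then \eqref{sys} has a unique global solution
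\[
u\in C(\R;L^2)\cap L^2_{\rm loc}(\R;L^4),
\]
and it depends continuously on $u_0$. If in addition $u_0\in H^s$ with $s>0$, then $u\in C(\R;H^s)$.
\end{theorem}

\subsection{Choice of the scale}
In view of the local theory we only have to exclude blow-up. The map $u(t)\mapsto\overline{u(-t)}$ preserves our class of systems and the value of $Q_*$. So suppose, for a contradiction, that $T^*<\infty$. Let $\delta_2=\delta\delta_1/8$ and
\[
\mathfrak e(\lambda)=\int\min\Big(\frac{|\xi|^2}\lambda,\frac\lambda{|\xi|^2}\Big)^{\delta_2}|\widehat u_0(\xi)|^2d\xi .
\]
Then $\sum_j\mathfrak e(2^j)<\infty$. Hence, for any $A\ge1$, there are arbitrarily large $j$ with $\mathfrak e(2^j)\le1/(Aj)$. Put $\Lambda=Aj$ and $\lambda^2=2^j/\Lambda$, and replace $u$ by $\lambda^{-2}u(t/\lambda^2,x/\lambda)$. This preserves $Q$ and replaces $\beta_k$ by $\beta_k/\lambda^2$. For large $j$ we then have $|\beta_k|\le1$ and
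\[
\mathfrak e(\Lambda)\le\Lambda^{-1},\qquad T^*\le e^{\Lambda/A},\qquad\|(1-P_{\le1})u_0\|=o(1).
\]
Here and below $o(1)$ refers to $\Lambda\to\infty$ along our sequence. In particular,
\begin{equation}\label{data}
\|\nabla\theta(H/\Lambda)u_0\|\ls1,\qquad\|P_Nu_0\|\ls\Lambda^{-1/2}N^{\delta_2}\quad\text{for }N\gtrsim\Lambda^{1/2}.
\end{equation}

For $0\le T<T^*$ let $I=[0,T]$. Let $U$ be equal to $u$ on $I$ and be continued as a linear solution on both sides. Thus
\[
U=e^{-itH}u_0+iG\cN,\qquad\cN=\one_If(U).
\]
For $0\le i\le i_0:=2+2/\delta_1$ put
\[
m_i=16^{-i}\Lambda,\qquad U_i=S_{m_i}U,\qquad h_i=U-U_i,\qquad y_i=\|h_i\|_\cK,
\]
and write $w=U_0$ and $h=h_0$. Since $h_i=(1-S_{m_i})h_{i+1}$, we have $y_i\ls y_{i+1}$ and $\|h\|_X\ls\|h_1\|_X$. Finally, let
\[
\cE(t)=\la H\theta(H/\Lambda)u(t),u(t)\ra .
\]

\begin{proposition}\label{boot}
One can choose $M$ large, then $\varepsilon$ small and $A$ large, and then $\Lambda$ large, so that the following holds. If
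\begin{equation}\label{B}
\|\nabla w\|_{L^\infty L^2}\le M,\qquad\cE(T)\le M^2,\qquad\|h_1\|_X\le\varepsilon
\end{equation}
for all $T\in[0,T_1]$, where $T_1<T^*$, then the same is true with $M/2$ and $\varepsilon/2$ in place of $M$ and $\varepsilon$.
\end{proposition}

\subsection{Proof of Proposition \ref{boot}}
Implicit constants may depend on $M$, but not on $\varepsilon$, $A$, $\Lambda$ or $T$. Constants denoted by $C_0$ do not depend on $M$ either.

For $i<i_0$, the function $f(U_{i+1})$ has spectrum in $[-m_i/4,m_i/4]$. Therefore
\begin{equation}\label{src}
(1-S_{m_i})\cN=(1-S_{m_i})\big[\one_If(h)+g_i+g_i'\big],
\end{equation}
where
\[
g_i=\one_I\big[2f(w,h)+f(w+U_{i+1},h_{i+1}-h)\big],\qquad g_i'=\big[(1-S_{m_i/4})\one_I\big]f(U_{i+1}).
\]
By \eqref{B}, $\|g_i'\|_{X'}\ls\Lambda^{-1/2}$ and $\|g_i'\|_{L^1L^2}\ls\Lambda^{-1}$. Taking $i=0$, we get
\begin{equation}\label{Yh}
\|(1-S_\Lambda)\cN\|_{X'}\ls\varepsilon,\qquad Y(h)\ls\varepsilon .
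\end{equation}

\smallskip\noindent\emph{Step 1. Proposition \ref{decay} applies to $w$.} We have $(i\partial_t-H)w=-S_\Lambda\cN$, and $\cN$ is bounded in $L^\infty L^1$. So $\|P_{\le N}\partial_tw\|\ls N^2$, and $\|w(t)-w(s)\|\ls N^2|t-s|+N^{-1}$ for every $N$. This gives (i). Outside $I$ the function $U$ is a linear solution, so (iv) holds with $I_*=[0,\max(T,1)]$. Next,
\[
S_\Lambda\cN=\one_If(w)+e_1,\qquad e_1=\one_I\big(f(U)-f(w)\big)-(1-S_\Lambda)\cN,\qquad\|e_1\|_{X'}\ls\varepsilon .
\]
Hence (ii) holds with $e=e_1-\one_{\R\setminus I}f(w)$.

By (H2), $\partial_t\rho_0+\dv j=2\re(i\sigma e_1\cdot\overline w)$ with $|j|\ls|w||\nabla w|$. Substitute $w=U_1+(h_1-h)$. Up to terms of size $O(\varepsilon^2)$ in $L^1L^1$, the right side equals $\one_Ip_1+p_2$, where
\[
p_1=4\re\big(i\sigma f(U_1,h)\cdot\overline{U_1}\big),\qquad p_2=-2\re\big(i\sigma(1-S_\Lambda)\cN\cdot\overline{U_1}\big).
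\]
These two functions are $O(\varepsilon)$ in $L^2L^1$ and have no spectrum in $[-\Lambda/2,\Lambda/2]$. So $p_k=\partial_tq_k$ with $\|q_k\|_{H^1_tL^1_x}\ls\varepsilon$. Let $\chi(t)=(1-\dist(t,I))_+$. Then
\[
\one_Ip_1=\partial_t(\chi q_1)-\chi'q_1+(\one_I-\chi)p_1,
\]
and the last two terms are $O(\varepsilon)$ in $L^1L^1$. This proves (iii) when $\varepsilon$ is small.

We have $h_{i_0}=(1-S_{m_{i_0}})w+h$. So, if $A$ is large enough, Proposition \ref{decay} gives
\begin{equation}\label{start}
y_{i_0}\ls\Lambda+e^{\Lambda/2A}e^{-cm_{i_0}}\ls\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 2. The high frequencies are small.} The density $W^2=\rho_0+\Lambda\la\Lambda t\ra^{-10}*\rho_0$ is slow, and $|U_i|+\Lambda^{-1}|\partial_tU_i|\ls W$ for all $i$. By \eqref{src} and Corollary \ref{cor}(i),
\begin{equation}\label{hi}
\begin{gathered}
h_i=\big(1-\theta(H/m_i)\big)e^{-itH}u_0+z_i+i(1-S_{m_i})G\big(\one_If(h)\big),\\
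\|z_i\|_Z\ls\Lambda^{-1}+\Lambda^{-\delta_1}y_{i+1}.
\end{gathered}
\end{equation}

Let $x_N=\|P_Nh\|_X$, and decompose $f(h)$ according to the larger spatial frequency $N'$ of its two factors. Only $N'\gtrsim N$ contributes to $P_Nf(h)$. If $N'\gg N$, both factors have frequency comparable to $N'$. So \eqref{data}, \eqref{Yh}, \eqref{hi} and Corollary \ref{cor}(ii) give
\[
x_N\ls\Lambda^{-1/2}N^{\delta_2}+\|z_0\|_X+\varepsilon\sum_{N'\gtrsim N}(N/N')^\delta x_{N'}.
\]
For small $\varepsilon$ it follows that $\sup_NN^{-\delta_2}x_N\ls\Lambda^{-1/2}+\Lambda^{-\delta_1}y_1$. Choose a dyadic $N_1\sim\Lambda^{2/\delta}$ and put $h^\flat=P_{\le N_1^2}h$. Since $N_1^{2\delta_2}\sim\Lambda^{\delta_1/2}$ and $y_1\le1$,
\begin{equation}\label{flat}
\|f(h^\flat)\|_{L^1L^2}\ls\|h^\flat\|_X^2\ls\Lambda^{-3/4}+\Lambda^{-\delta_1}y_1 .
\end{equation}
The remainder
\[
g^\sharp=\one_I\big(f(h)-f(h^\flat)\big)=\one_I\sum_{N'>N_1^2}f(P_{N'}h,h+h^\flat)
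\]
is bounded in $L^1L^2$. By Corollary \ref{cor}(ii) and \eqref{sm1}, it satisfies
\begin{equation}\label{gsharp}
\|GP_{\le N_1}g^\sharp\|_Z+\Lambda^{-1}\|S_{2\Lambda}P_{\le N_1}g^\sharp\|_{L^\infty L^2}+\|G(1-P_{\le N_1})g^\sharp\|_\cK\ls N_1^{-\delta}\sim\Lambda^{-2}.
\end{equation}
By \eqref{sm1} and \eqref{data}, the linear term in \eqref{hi} is $O(\Lambda^{-1/2-\delta_1})$ in $\cK$. Altogether,
\[
y_i\ls\Lambda^{-1/2-\delta_1}+\Lambda^{-\delta_1}y_{i+1},\qquad0\le i<i_0 .
\]
Starting from \eqref{start}, and then using \eqref{hi} and \eqref{flat}, we conclude that
\begin{equation}\label{small}
y_0+y_1+y_2+\|z_0\|_Z+\|z_1\|_Z+\|f(h^\flat)\|_{L^1L^2}\ls\Lambda^{-1/2-\delta_1}.
\end{equation}
Now \eqref{hi} gives $\|h_1\|_X\le o(1)+C\varepsilon^2\le\varepsilon/2$. This improves the third bound in \eqref{B}.

\smallskip\noindent\emph{Step 3. Almost conservation of the energy.} For $s\in\R$, integrate the derivative of $\la U(t+s),U(t)\ra$ over $t\in\R$. This gives
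\[
\la e^{-isH}u(T),u(T)\ra-\la e^{-isH}u_0,u_0\ra=i\int\la\cN(t),U(t-s)\ra\,dt-i\int\la U(t+s),\cN(t)\ra\,dt .
\]
Multiply by the derivative of the kernel of $S_\Lambda$ and integrate in $s$. We obtain
\[
\cE(T)-\cE(0)=2\re\int_I\la f(U),\partial_tw\ra\,dt .
\]
Insert $U=w+h$ and use the symmetry of the trilinear form. The result is the identity
\begin{equation}\label{energy}
\Big[\cE(t)-2P(w(t))\Big]_{t=0}^{t=T}=2\re\int_I\big(\la\partial_tf(w),h\ra+\la f(h),\partial_tw\ra\big)\,dt .
\end{equation}

The second term on the right is $O(\Lambda y_0^2)$. In the first, write $f(w)=f(U_1)+f(w+U_1,h_1-h)$. The function $h_1-h$ has spectrum in $[-2\Lambda,2\Lambda]$, so $\|\partial_t(h_1-h)\|_\cK\ls\Lambda y_1$. Hence $f(w+U_1,h_1-h)$ contributes $O(\Lambda y_1^2)$. The function $t\mapsto\la\partial_tf(U_1),h\ra$ is bounded by $C\Lambda\varepsilon$ and has no spectrum in $[-\Lambda/2,\Lambda/2]$. So its integral over $I$ is $O(\varepsilon)$. By \eqref{small}, the right side of \eqref{energy} is $O(\varepsilon)+o(1)$.

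Letting $t\to\pm\infty$ in $h(t)$, we see that $\|(1-\theta(H/\Lambda))u(t)\|\le\|h\|_{L^\infty L^2}$ for $t=0$ and $t=T$. At these two times, $w(t)$ and $\theta(H/\Lambda)u(t)$ are therefore $O(\varepsilon)$-close in $L^2$. Both are $O(1)$ in $H^1$, so their values of $P$ differ by $O(\varepsilon)$. By \eqref{GN} and the conservation of charge,
\[
2P\big(\theta(H/\Lambda)u(T)\big)\le\big(Q(u_0)/Q_*\big)^{1/2}\big(\cE(T)+C_0\big).
\]
Using \eqref{data} at $t=0$, we arrive at
\[
\Big(1-\big(Q(u_0)/Q_*\big)^{1/2}\Big)\cE(T)\le C_0+O(\varepsilon)+o(1).
\]
Since $Q(u_0)<Q_*$, this gives $\cE(T)\le C_0$ for every $T\le T_1$.

\smallskip\noindent\emph{Step 4. The gradient of $w$.} Write
\[
w=\theta(2H/\Lambda)U_1+\theta(H/4\Lambda)(h_1-h)+w' .
\]
By Step 3, the gradient of the first term is at most $C_0$ in $L^\infty L^2$. By \eqref{data}, \eqref{hi}, \eqref{gsharp} and \eqref{small}, that of the second is at most $C_0+o(1)$. The space-time Fourier transform of $w'$ is supported where $H(\xi)\ge\max(\Lambda/2,2|\tau|)$. The equation for $U$ is elliptic there, so
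\[
\|\nabla w'\|_{L^\infty L^2}\ls\sum_{N\gtrsim\Lambda^{1/2}}N^{-1}\|P_NS_{2\Lambda}\cN\|_{L^\infty L^2}.
\]
We split
\[
\cN=\one_If(w)+2\one_If(w,h)+\one_If(h^\flat)+g^\sharp .
\]
By Bernstein's inequality in time and \eqref{small}, the images of the first three terms under $S_{2\Lambda}$ have $L^\infty L^2$ norms $O(1)$, $O(\varepsilon\Lambda^{1/2})$ and $O(\Lambda^{1/2-\delta_1})$. For the last term, the norm of $P_NS_{2\Lambda}g^\sharp$ is $O(\Lambda)$ for all $N$, and $O(\Lambda^{-1})$ for $N\le N_1/2$ by \eqref{gsharp}. Hence
\[
\|\nabla w\|_{L^\infty L^2}\le C_0+O(\varepsilon)+o(1).
\]
Choosing $M$ large compared with the constants $C_0$, we improve the first two bounds in \eqref{B}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
For $T=0$ the function $U$ is a linear solution, and \eqref{B} holds by the choice of scale. The three quantities in \eqref{B} are continuous in $T$. Indeed, $T\mapsto\cN$ is continuous in $L^1L^2$, and ellipticity for $H(\xi)\ge4\Lambda$ gives $\|\nabla S_\Lambda Gg\|_{L^\infty L^2}\ls\Lambda^{1/2}\|g\|_{L^1L^2}$. By Proposition \ref{boot}, \eqref{B} holds for all $T<T^*$. Consequently,
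\[
\|u\|_{L^2([0,T];L^4)}\le T^{1/2}\|w\|_{L^\infty L^4}+\|h\|_X\ls(T^*)^{1/2}+1\qquad\text{for all }T<T^* .
\]
This contradicts the blow-up criterion. The remaining assertions are part of the local theory.
\end{proof}

\begin{corollary}\label{sharp}
Let $\kappa>0$, and let $\psi$ be a ground state of \eqref{two} in $\R^4$. Then $Q(\psi)$ is the infimum of the charges of the $L^2$ solutions of \eqref{two} that blow up in finite time.
\end{corollary}

\begin{proof}
By \cite{HOT}, $Q_*=Q(\psi)$, $K(\psi)=2P(\psi)>0$, and $\psi$ may be taken radial. Theorem \ref{main} excludes blow-up below $Q(\psi)$. For $\lambda>1$, the datum $\lambda\psi$ is radial and has negative energy. Nguyen and Dinh \cite[Theorem 1.1 and Remark 1.3]{ND} proved that, for every $\kappa>0$, radial $H^1$ solutions of \eqref{two} with negative energy blow up in finite time. By persistence of regularity, the $H^1$ and $L^2$ lifespans coincide. Letting $\lambda\to1$ finishes the proof.
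\end{proof}

\end{document}
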